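# The Bourgain–Brezis–Mironescu formula in ball Banach function spaces without absolute continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu, Yang and Yuan proved a Bourgain–Brezis–Mironescu formula and characterization for $W^{1,X}(\Omega)$ on bounded uniform domains, assuming that $X$ and $X'$ have absolutely continuous norms. We prove the formula, with the exact constant and for every Sobolev function, in a class that includes Morrey and weak Lebesgue spaces, where smooth functions are not dense. The kernels must spread their mass over many scales, as the fractional kernels do. For $n\ge2$ this condition is necessary. For arbitrary decreasing kernels we prove the characterization without either absolute continuity assumption.

## 1. Introduction

### 1.1. Setting

Functions are real valued and $1\le p<\infty$. Let $X$ be a *ball Banach function space* (BBFS) on $\mathbb R^n$: a Banach lattice of measurable functions that has the Fatou property, contains the indicators of balls, and embeds in $L^1_{\rm loc}$. Put $Y=X^{1/p}$, so that $\|g\|_Y=\||g|^{1/p}\|_X^p$. We write $A_tg(x)$ for the average of $g$ over $B(x,t)$, and $M$ for the uncentred maximal operator.

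For an open set $\Omega$ let $d(x)=\operatorname{dist}(x,\Omega^c)$. We call $\Omega$ *uniform* if it is an $(\varepsilon,\infty)$-domain for some $\varepsilon\in(0,1]$. This means that any distinct $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $|x-y|/\varepsilon$ on which $d(z)\ge\varepsilon|x-z||y-z|/|x-y|$. Unbounded domains, including $\mathbb R^n$, are allowed.

Functions and measures on $\Omega$ are extended by zero. Set
$$\dot W^{1,X}(\Omega)=\{f\in W^{1,1}_{\rm loc}(\Omega):|\nabla f|\in X\},\qquad W^{1,X}(\Omega)=X\cap\dot W^{1,X}(\Omega),$$
$$BV^X(\Omega)=\{f\in BV_{\rm loc}(\Omega):\|Df\|_X:=\sup_{t>0}\|A_t|Df|\|_X<\infty\}.$$

A *kernel* is a nonincreasing $\rho:(0,\infty)\to[0,\infty)$ such that $dm=\rho(t)t^{n-1}dt$ is a probability measure. Kernels $(\rho_\nu)$ form an *approximate identity* if $m_\nu((t,\infty))\to0$ as $\nu\to0^+$ for every $t>0$. For $x\in\Omega$ put
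$$E_\rho f(x)=\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^p}\rho(|x-y|)\,dy,\qquad G_\rho f=(E_\rho f)^{1/p}.$$
We write $E_\nu,G_\nu$ when $\rho=\rho_\nu$. Let
$$\kappa(z,n)=\int_{\mathbb S^{n-1}}|\xi_1|^z\,d\sigma(\xi)=\frac{2\pi^{(n-1)/2}\Gamma(\frac{z+1}2)}{\Gamma(\frac{z+n}2)},\qquad \kappa=\kappa(p,n).$$
The formula under study is
$$\lim_{\nu\to0^+}\|G_\nu f\|_X=\kappa^{1/p}\|\nabla f\|_X.\tag{BBM}$$

### 1.2. Previous results

For $X=L^p$, (BBM) is due to Bourgain, Brezis and Mironescu [2, 3], and the $BV$ case to Dávila [7]. Dai, Grafakos, Pan, Yang, Yuan and Zhang [6] treated ball Banach function spaces on $\mathbb R^n$. Zhu, Yang and Yuan work under the following hypothesis.

**(M)** $Y$ is a BBFS and $M$ is bounded on its associate space $Y'$.

**Theorem** ([16, Theorems 4.2 and 5.6]). *Let $\Omega$ be bounded and uniform, and assume (M). If $X$ has absolutely continuous norm, then (BBM) holds on $\dot W^{1,X}(\Omega)$. If $X'$ also has absolutely continuous norm, then $f\in X$ belongs to $W^{1,X}(\Omega)$ if and only if $\liminf_\nu\|G_\nu f\|_X<\infty$.*

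Extension domains are treated in [17]. For fractional kernels, Hu, Li, Yang and Yuan [14] allow higher-order differences and a larger range of $p$. For $X=L^r$ with $r>1$, their first-order range is $n(1/r-1/p)<1$; see also Mohanta [15].

To my knowledge, all these results give (BBM) on the whole Sobolev space only when $X$ has absolutely continuous norm, because they use density of smooth functions. For the Morrey spaces
$$\|g\|_{M^\alpha_r}=\sup_{B\text{ ball}}|B|^{1/\alpha-1/r}\|g\|_{L^r(B)},\qquad 1\le r<\alpha<\infty,$$
[16, Theorem 6.3] gives only two-sided bounds with unspecified constants, for $r>1$. The Orlicz results without the $\Delta_2$ condition in [1, 12] concern a different functional, a modular on $\mathbb R^{2n}$.

### 1.3. New results

We use four conditions on $X$.

- **(W)** $Y$ is a BBFS, and there are $a\ge1$ and a family $\mathcal W$ of weights with $Mw\le aw$ such that $a^{-1}\|g\|_Y\le\sup_{w\in\mathcal W}\int|g|w\le a\|g\|_Y$ for all measurable $g$.
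- **(A)** $Y$ is a BBFS and $\sup_t\|A_t\|_{Y\to Y}<\infty$.
- **(A′)** For some $q\in(1,p]$ with $n(1/q-1/p)<1$, the operator $g\mapsto(M|g|^q)^{1/q}$ is bounded on $X$.
- **(C)** $\limsup_{t\to0}\|A_tg\|_X\le\|g\|_X$ for every $0\le g\in X$.

We have (M)⇒(W)⇒(A); see §2. Condition (C) holds for every translation invariant norm. Under (A), it also holds for every absolutely continuous norm.

Put $\eta(\rho)=\sup_tt^n\rho(t)$. We call an approximate identity **diffuse** if $\eta(\rho_\nu)\to0$. The *fractional kernels* $\rho_\nu(t)=\nu p\,t^{\nu p-n}1_{(0,1]}(t)$, with $0<\nu<n/p$, are diffuse.

**Theorem 1.** *Let $\Omega$ be uniform, let $X$ satisfy (W), and let $(\rho_\nu)$ be diffuse.*

*(a) If (C) holds, then (BBM) holds for every $f\in\dot W^{1,X}(\Omega)$.*

*(b) If the norm of $X$ is translation invariant, there is a function $\omega$ with $\omega(0+)=0$ such that, for all kernels $\rho$ and all $f\in\dot W^{1,X}(\Omega)$,*
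$$\|G_\rho f\|_X^p\le\big(\kappa+\omega(\eta(\rho))\big)\|\nabla f\|_X^p.$$

*(c) If the norm is translation invariant and $p=1$, then $\|G_\nu f\|_X\to\kappa\|Df\|_X$ for every $f\in BV^X(\Omega)$.*

The next theorem contains the theorem of [16] quoted above; see §6 for the case $p=1$.

**Theorem 2.** *Let $\Omega$ be uniform, let $X$ satisfy (A) or (A′), and let $(\rho_\nu)$ be any approximate identity.*

*(a) For $f\in\dot W^{1,X}(\Omega)$,*
$$\kappa^{1/p}\|\nabla f\|_X\le\liminf_\nu\|G_\nu f\|_X\le\sup_\nu\|G_\nu f\|_X\le C\|\nabla f\|_X.$$

*(b) For $f\in L^1_{\rm loc}(\Omega)$, $\liminf_\nu\|G_\nu f\|_X$ is finite if and only if $f\in\dot W^{1,X}(\Omega)$ (when $p>1$) or $f\in BV^X(\Omega)$ (when $p=1$).*

*(c) If $X$ has absolutely continuous norm, then (BBM) holds on $\dot W^{1,X}(\Omega)$.*

The hypotheses of Theorem 1 are sharp in the following sense.

**Theorem 3.** *Let $\Omega$ be any nonempty open set. In each of the following cases some $f\in\dot W^{1,X}(\Omega)$ satisfies $\limsup_\nu\|G_\nu f\|_X>\kappa^{1/p}\|\nabla f\|_X$. In (a)–(c) one can take $f\in W^{1,X}(\Omega)$.*

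*(a) $n\ge2$, $(\rho_\nu)$ is any approximate identity that is not diffuse, and $X=M^\alpha_r$ with $r$ sufficiently large and any $\alpha>r$.*

*(b) The kernels are fractional and $X=M^\alpha_r$ with $r<p$.*

*(c) The kernels are fractional, $p\le r$, and $X$ is $M^\alpha_r$ with a suitable equivalent norm satisfying (W). So (C) cannot be omitted.*

*(d) $n\ge2$, $(\rho_\nu)$ is any approximate identity, and $X=L^\infty$. So (W) cannot be weakened to (A).*

**Corollary 4.** *Let $\Omega$ be uniform.*

*(a) Let $X=M^\alpha_r$ with $1\le r<\alpha<\infty$. The identity*
$$\lim_{s\to1^-}(1-s)^{1/p}\Big\|\Big(\int_\Omega\frac{|f(\cdot)-f(y)|^p}{|\cdot-y|^{n+sp}}dy\Big)^{1/p}1_\Omega\Big\|_X=\Big(\frac\kappa p\Big)^{1/p}\|\nabla f\|_X$$
*holds for all $f\in W^{1,X}(\Omega)$ if and only if $p\le r$.*

*(b) Let $n\ge2$. An approximate identity satisfies (BBM) on all the spaces $\dot W^{1,M^\alpha_r}(\Omega)$ with $p\le r<\alpha<\infty$ if and only if it is diffuse.*

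Section 6 also settles several endpoint cases left open in [16, §6]. We do not treat higher-order differences, and the modulus $\omega$ is not explicit.

The main step is Proposition 8, which replaces density. It shows that $E_\rho f$ is close in norm to an average of $p$-th powers of mollified gradients, *uniformly in $f$*. The underlying principle is that a function is nearly affine, or for $p=1$ nearly monotone, at most scales. This principle comes from quantitative differentiation [5, 9].

## 2. Preliminaries

We use standard facts about a BBFS; see [16] and the references there. It equals its second associate space, so Minkowski's integral inequality holds in it. Fatou's lemma also holds. If the norm is absolutely continuous, dominated convergence holds and $C_c$ is dense. If in addition the $A_t$ are uniformly bounded, it follows that $A_tg\to g$ in norm as $t\to0$.

Write $\phi_t=t^{-n}\phi(\cdot/t)$. If $\phi$ is a radial nonincreasing probability density, then convolution with $\phi_t$ is an average of the operators $A_{ut}$, $u>0$. In particular $\phi_t*w\le Mw$.

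Under (M), the Rubio de Francia weights $\sum_{j\ge0}(2\|M\|_{Y'\to Y'})^{-j}M^jh$, with $h\ge0$ and $\|h\|_{Y'}=1$, give (W), as in [16]. The identity $\int(A_tg)w=\int gA_tw$ gives (W)⇒(A).

Replacing $w$ by $Mw$ and enlarging $a$, we may assume that the weights in (W) are lower semicontinuous and satisfy $Mw\le aw$ *everywhere*. The reverse Hölder inequality [13, Chapter 7] then gives $\gamma,C>0$, depending only on $n$ and $a$, with
$$M(w^{1+\gamma})\le Cw^{1+\gamma}\quad\text{everywhere}.\tag{1}$$

For $x\in\Omega$ and $k\in\mathbb Z$ define
$$H_tf(x)=\int_{\mathbb S^{n-1}}1_\Omega(x+t\xi)\frac{|f(x+t\xi)-f(x)|^p}{t^p}\,d\sigma(\xi),\qquad U_kf=\int_{2^{k-1}}^{2^k}H_tf\,\frac{dt}t.$$
Put $b_k=2^{kn}\rho(2^{k-1})$. Then $dm\le b_k\,dt/t$ on $(2^{k-1},2^k]$, so
$$E_\rho f=\int H_tf\,dm(t)\le\sum_kb_kU_kf.$$
Since $b_k\le4^nm((2^{k-2},2^{k-1}])$, we have
$$\sum_kb_k\le4^n,\qquad b_k\le2^n\eta(\rho),\qquad\lim_{\nu\to0}\sum_{k>k_0}b_k(\rho_\nu)=0\quad(k_0\in\mathbb Z).\tag{2}$$

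From now until the end of §4, $\Omega$ is uniform. Put $c_0=4/\varepsilon$. For a measure $\lambda\ge0$ on $\Omega$ and $x\in\mathbb R^n$, set
$$J_r\lambda(x)=\frac1r\int_{\{z:\,|x-z|\le c_0\min(r,d(z))\}}|x-z|^{1-n}\,d\lambda(z).$$
The following chain estimate is of classical type; compare [10].

**Lemma 5.** *If $f\in BV_{\rm loc}(\Omega)$ and $x,y\in\Omega$ are Lebesgue points with $0<|x-y|\le r$, then*
$$|f(x)-f(y)|\le Cr\big(J_r|Df|(x)+J_r|Df|(y)\big).$$

*Proof.* Take a curve as in the definition of uniformity. After passing to a subcurve, the curve with $x,y$ removed is a connected set $\Gamma$. Put $\delta(z)=\min(|z-x|,|z-y|)$. On $\Gamma$ we have $d\ge\varepsilon\delta/2$ and $\delta\le r/\varepsilon$.

Choose disjoint balls $B_i=B(z_i,\varepsilon\delta(z_i)/100)$, with $z_i\in\Gamma$, such that the balls $5B_i$ cover $\Gamma$. On $20B_i$,
$$\tfrac45\delta(z_i)\le\delta\le\tfrac65\delta(z_i),\qquad \delta\le c_0\min(r,d).$$
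Hence the balls $20B_i$ lie in $\Omega$ and have bounded overlap. If $5B_i$ meets $5B_j$, their radii are comparable and $5B_j\subset20B_i$. The Poincaré inequality then bounds the difference of averages:
$$|f_{5B_i}-f_{5B_j}|\le C\int_{20B_i}\delta^{1-n}\,d|Df|.$$
By connectedness, any two balls of the cover are joined by a finite chain of distinct balls of the cover. So for all $i,j$,
$$|f_{5B_i}-f_{5B_j}|\le C\int_{\{\delta\le c_0\min(r,d)\}}\delta^{1-n}\,d|Df|\le Cr\big(J_r|Df|(x)+J_r|Df|(y)\big).$$
Let $z_i\to x$ and $z_j\to y$. The radii are comparable to the distances to these Lebesgue points, so the averages tend to $f(x)$ and $f(y)$. ∎

Call $f$ *admissible* if $f\in W^{1,p}_{\rm loc}(\Omega)$, or if $p=1$ and $f\in BV_{\rm loc}(\Omega)$. Write $\mu=|\nabla f|^pdx$ or $\mu=|Df|$ accordingly. Let $\Phi$ be the probability density proportional to $|x|^{1-n}1_{\{|x|\le c_0+1\}}$. For $r=2^k$, Lemma 5 and Hölder's inequality give, almost everywhere in $\Omega$,
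$$U_kf\le C\big[(J_r|Df|)^p+A_r\big((J_r|Df|)^p\big)\big]\le C(J_r\mu+A_rJ_r\mu)\le C\,\Phi_r*\mu.\tag{3}$$
The first inequality holds for every $f\in BV_{\rm loc}(\Omega)$.

## 3. Proof of Theorem 2

Under (A) put $q=p$. Under (A′) let $q$ be as in that condition. In both cases $X$ embeds continuously in $L^q_{\rm loc}$.

**Upper bounds.** Under (A), (2) and (3) give
$$\|E_\rho f\|_Y\le C\sup_t\|A_t\mu\|_Y.$$
This covers $\dot W^{1,X}$, and also $BV^X$ when $p=1$.

Under (A′), $\Phi\in L^u$ for $1/u=1-1/q+1/p$. Young's inequality and the first bound in (3) give
$$U_kf\le C(M|\nabla f|^q)^{p/q}.\tag{4}$$
The upper bound follows from (2).

**Lower bound.** We argue pointwise; compare [4]. Let $f\in W^{1,q}_{\rm loc}(\Omega)$ and $\ell_x(y)=f(x)+\nabla f(x)\cdot(y-x)$. Then $f\in L^p_{\rm loc}$. By the Calderón–Zygmund differentiability theorem [11, Chapter 6],
$$t^{-p}A_t(|f-\ell_x|^p)(x)\to0\quad(t\to0)$$
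for almost every $x$. At such a point $U_k(f-\ell_x)(x)\to0$ as $k\to-\infty$.

Let $E_\nu^{k_0}$ denote the part of $E_\nu$ with $|x-y|\le2^{k_0}$. If $2^{k_0}<d(x)$, then $E^{k_0}_\nu(f-\ell_x)(x)\to0$ by (2), while $E_\nu^{k_0}\ell_x(x)\to\kappa|\nabla f(x)|^p$. Minkowski's inequality gives
$$E_\nu^{k_0}f\to\kappa|\nabla f|^p\quad\text{a.e. on }\{d>2^{k_0}\}.\tag{5}$$
By Fatou's lemma, $\kappa^{1/p}\|\nabla f\|_X\le\liminf\|G_\nu f\|_X$, whether or not the left side is finite. This proves (a).

**Converse.** We use the mollification argument of [3]. Let $f\in L^1_{\rm loc}(\Omega)$, and let $\nu_j\to0$ realize a finite $\liminf\|G_\nu f\|_X$. Let $F_j$ be the function $E_{\nu_j}f$ formed with exponent $q$ in place of $p$. By Hölder's inequality $F_j\le C(G_{\nu_j}f)^q$, so $(F_j)$ is bounded in $L^1$ on bounded sets.

Let $V\Subset U\subset\Omega$ be bounded open sets and $\tau<\delta<\operatorname{dist}(V,U^c)/2$. Let $\psi$ be a standard mollifier and $f_\tau=\psi_\tau*f$. For $x\in V$, Jensen's inequality gives
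$$\int_{|h|<\delta}\frac{|f_\tau(x+h)-f_\tau(x)|^q}{|h|^q}\rho_{\nu_j}(|h|)\,dh\le\psi_\tau*F_j(x).$$
The left side tends to $\kappa(q,n)|\nabla f_\tau(x)|^q$. Hence
$$\kappa(q,n)\int_V|\nabla f_\tau|^q\le\liminf_j\int_UF_j.$$

If $p>1$, then $q>1$. Letting $\tau\to0$ gives $f\in W^{1,q}_{\rm loc}(\Omega)$, and the lower bound gives $|\nabla f|\in X$.

If $p=1$, we get $f\in BV_{\rm loc}(\Omega)$ and $\kappa|Df|(U)\le\liminf_j\int_UF_j$. Take $U=B(x,t)\cap\Omega$ and apply Fatou's lemma:
$$\kappa\|Df\|_X\le\sup_t\|A_t\|_{X\to X}\,\liminf_\nu\|G_\nu f\|_X.\tag{6}$$
This proves (b).

**Absolutely continuous norms.** Under (A′), (2), (4) and (5) give $G_\nu f\to\kappa^{1/p}|\nabla f|$ almost everywhere, with a majorant in $X$. Dominated convergence applies.

Under (A), put $g=|\nabla f|^p$. Then $\Phi_r*g\to g$ in $Y$ as $r\to0$. By (2) and (3),
$$E_\nu f\le Cg+h_\nu,\qquad h_\nu=C\sum_kb_k|\Phi_{2^k}*g-g|\to0\ \text{ in }Y,$$
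where we take $C\ge\kappa$. The same estimates give $\|E_\nu f-E^{k_0}_\nu f\|_Y\to0$. So by (5), $E_\nu f\to\kappa g$ locally in measure. Dominated convergence gives $\min(E_\nu f,Cg)\to\kappa g$ in $Y$, and therefore $E_\nu f\to\kappa g$ in $Y$. This proves (c). ∎

*Remark.* Uniformity was used only for the majorants (3) and (4). On an arbitrary open set, the lower bound and the "only if" part of (b) still hold. So does (c) for every $f$ with an extension in $\dot W^{1,X}(\mathbb R^n)$, since the majorants of the extension can be used.

## 4. Proof of Theorem 1

### 4.1. An adapted mollifier

Let $L$ be the probability density
$$L(x)=c_n1_{\{|x|<1\}}\int_0^{\pi/2}\big(|x|^2\cos^2\varphi+\sin^2\varphi\big)^{(1-n)/2}d\varphi.$$
It is radial and nonincreasing, and $L\le C\Phi$. Its precise form matters only for $p=1$.

**Lemma 6.** *Let $p=1$ and $\overline B(x,t)\subset\Omega$. Suppose that $f(y)=u(y\cdot e)$ on this ball, where $|e|=1$ and $u\in C^1$ is nondecreasing. Then $H_tf(x)=\kappa|L_t*\nabla f(x)|$.*

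*Proof.* Put $P(x)=(1-|x|^2)^{-1/2}1_{\{|x|<1\}}$. The substitution $v^2=|x|^2\cos^2\varphi+\sin^2\varphi$ gives
$$L=c_n\int_0^1P_v\,\frac{v\,dv}{\sqrt{1-v^2}}.$$
The measure $2P\,dx$ is the projection to $\mathbb R^n$ of surface measure on $\mathbb S^n$. Therefore, for $z\ge0$ and with constants independent of $z$,
$$\int|x_1|^zL\,dx=c\,\frac{\Gamma(\frac{z+1}2)}{\Gamma(\frac{z+n+1}2)}\cdot\frac{\Gamma(\frac z2+1)}{\Gamma(\frac{z+3}2)}=c'\,\frac{\kappa(z+1,n)}{z+1}.$$
Taking $z=0$ gives $c'=1/\kappa$. Even measures on $[-1,1]$ are determined by their even moments, so every continuous $\phi$ satisfies
$$\kappa\int\phi(y\cdot e)L(y)\,dy=\int_{\mathbb S^{n-1}}\int_0^1\phi(\tau\,\xi\cdot e)\,|\xi\cdot e|\,d\tau\,d\sigma(\xi).$$
Apply this to $\phi(v)=u'(x\cdot e+tv)\ge0$. The left side is $\kappa|L_t*\nabla f(x)|$ and the right side is $H_tf(x)$. ∎

### 4.2. A local estimate

Let $Q$ be a half-open cube of side $16r$. Let $Q'$ be the set of its points at distance at least $16r/6$ from $\partial Q$. For $\overline Q\subset\Omega$ put
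$$\mathcal R_Q(f)=\int_{Q'}\int_{r/2}^r\big|H_tf-\kappa|L_t*Df|^p\big|\,\frac{dt}t\,dx.$$
This depends only on $f$ in the interior of $Q$. Divide $Q$ into $2^{nN}$ equal half-open cubes $P$, and put
$$\Delta_N(Q)=\sum_P|P|^{1-p}|Df(P)|^p-|Q|^{1-p}|Df(Q)|^p.$$
Here $Df(P)=\int_P\nabla f$ for Sobolev $f$. Jensen's inequality gives $\Delta_N(Q)\ge0$.

**Lemma 7.** *For every $\delta>0$ there is $N=N(\delta,n,p)$ such that, for all such $Q$ and all $f$ admissible near $\overline Q$,*
$$\mathcal R_Q(f)\le\delta\mu(Q)+N\Delta_N(Q).$$

*Proof.* By scaling, let $Q=[0,1)^n$. The standard estimate for difference quotients and Young's inequality give, for $t\le r$,
$$\int_{Q'}\big(H_tf+|L_t*Df|^p\big)\le C\mu(Q).\tag{7}$$

Suppose the lemma fails. Then for each $N$ there is $f_N$ with mean zero on $Q$, with $\mu_N(Q)=1$, and with $\mathcal R_Q(f_N)>\delta+N\Delta_N(Q;f_N)$. By (7), $\Delta_N(Q;f_N)\to0$. By Rellich's theorem, a subsequence converges in $L^p(Q)$ to some $f$. In the interior of $Q$, the limit is in $W^{1,p}$ if $p>1$ and in $BV$ if $p=1$.

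For each $t\in[r/2,r]$ we have $H_tf_N\to H_tf$ in $L^1(Q')$. Also $L_t*Df_N\to L_t*Df$ in $L^p(Q')$. Indeed, this is clear with $L_t$ replaced by a function in $C_c^\infty(B(0,t))$, and it follows for $L_t$ by approximation in $L^1$ and Young's inequality. By (7) and dominated convergence in $t$,
$$\mathcal R_Q(f)=\lim_N\mathcal R_Q(f_N)\ge\delta.$$

We now show that $\mathcal R_Q(f)=0$. Put $V_N=\sum_P|P|^{-1}Df_N(P)1_P$. For a test function $\phi$ in the interior of $Q$,
$$\Big|\int\phi V_N-\int\phi\,dDf_N\Big|\le C_\phi2^{-N}.$$
So $V_N\to Df$ in distributions. Along a subsequence, $\int_QV_N\to v\in\mathbb R^n$. Since $\Delta_N(Q;f_N)=\int_Q|V_N|^p-|\int_QV_N|^p$, we get $\int_Q|V_N|^p\to|v|^p$.

If $p>1$, then $V_N\rightharpoonup\nabla f$ in $L^p(Q)$. Hence $\int_Q\nabla f=v$ and $\int_Q|\nabla f|^p\le|v|^p$. By strict convexity $f$ is affine, so $\mathcal R_Q(f)=0$.

If $p=1$, write $v=|v|e$ with $|e|=1$. Then $\int_Q(|V_N|-e\cdot V_N)\to0$. The identity $\big|V-|V|e\big|^2=2|V|(|V|-e\cdot V)$ and the Cauchy–Schwarz inequality give $V_N-|V_N|e\to0$ in $L^1(Q)$. Hence $Df=e\lambda$ for a measure $\lambda\ge0$. On slightly smaller cubes, the mollifications of $f$ are therefore smooth nondecreasing functions of $x\cdot e$. Lemma 6 applies to them, and passing to the limit in $L^1(Q')$ gives $\mathcal R_Q(f)=0$.

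Both cases contradict $\mathcal R_Q(f)\ge\delta$. ∎

### 4.3. The weighted estimate

Define
$$S_\rho f(x)=\int_0^{d(x)/2}|L_t*Df(x)|^p\,dm(t),\qquad x\in\Omega.$$

**Proposition 8.** *Let $w$ be a weight with $Mw\le aw$ everywhere. For every $\delta>0$ there is $C_\delta=C(\delta,n,p,\varepsilon,a)$ such that, for all kernels $\rho$ and all admissible $f$ with $\int w\,d\mu<\infty$,*
$$\int_\Omega|E_\rho f-\kappa S_\rho f|\,w\,dx\le\big(\delta+C_\delta\,\eta(\rho)\big)\int w\,d\mu.$$

*Proof.* Write $I=\int w\,d\mu$, $r=2^k$ and $\Lambda=16\sqrt n$. Put
$$V_t=1_{\{d>2t\}}|L_t*Df|^p,\qquad R_k=\int_{r/2}^r|H_tf-\kappa V_t|\,\frac{dt}t.$$
Then $|E_\rho f-\kappa S_\rho f|\le\sum_kb_kR_k$. Jensen's inequality gives $V_t\le1_{\{d>2t\}}L_t*\mu$. Together with (3), this yields
$$R_k\le C\,\Phi_r*\mu.\tag{8}$$

*Step 1: the boundary layer.* Let $w_k=w1_{\Omega\cap\{d\le\Lambda r\}}$. By (3) and Tonelli's theorem,
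$$\int U_kf\,w_k\le C\int\Big(\frac1r\int_{|x-z|\le c_0\min(r,d(z))}\frac{w_k(x)+A_rw_k(x)}{|x-z|^{n-1}}\,dx\Big)d\mu(z).$$
The bracket vanishes unless $d(z)\le C_1r$, where $C_1=\Lambda+c_0+1$. In the inner integral $A_rw_k(x)\le CMw(z)$. So the bracket is at most $Cr^{-1}d(z)Mw(z)$.

Next let $r/2<t\le r$. If $2t<d(x)\le\Lambda r$ and $|x-z|<t$, then $r/2<d(z)\le C_1r$. Hence
$$\int V_tw_k\le a\int_{\{r/2<d\le C_1r\}}w\,d\mu.$$
Combining the two bounds and summing a geometric series,
$$\sum_k\int R_kw_k\le C\int\sum_{k:\,d(z)\le C_12^k}\frac{d(z)}{2^k}\,w(z)\,d\mu(z)\le CI.\tag{9}$$

*Step 2: telescoping.* We use the $2^n$ shifted dyadic grids
$$\big\{2^j\big([0,1)^n+l+(-1)^j\beta\big):j\in\mathbb Z,\ l\in\mathbb Z^n\big\},\qquad\beta\in\{0,\tfrac13\}^n.$$
Put $W(Q)=\inf_Qw$, so that $0<\int_Qw\le C|Q|W(Q)$. Since $I<\infty$, the zero extension of $Df$ is a locally finite vector measure on $\mathbb R^n$. So $\Delta_N(Q)\ge0$ is defined for every cube. In a fixed grid, let
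$$T_j=\sum_{\text{side}(Q)=2^j}|Q|^{1-p}|Df(Q)|^pW(Q).$$
Then $0\le T_j\le I$. Since $W(Q)\le W(P)$ for $P\subset Q$,
$$\sum_{\text{side}(Q)=2^j}\Delta_N(Q)W(Q)\le T_{j-N}-T_j.$$
Summing over $j$ and over the grids gives
$$\sum_Q\Delta_N(Q)W(Q)\le2^nNI.\tag{10}$$

*Step 3: the interior.* Let $\mathcal Q_k$ be the set of cubes in these grids with side $16r$ and $\overline Q\subset\Omega$. In each coordinate, the endpoints belonging to the two shifts are at least $16r/3$ apart. Hence the sets $Q'$, $Q\in\mathcal Q_k$, cover $\{d>\Lambda r\}$. On $Q'$ we have $d>2r$, so $\int_{Q'}R_k=\mathcal R_Q(f)$.

Fix $K>1$ and let $Z=\{x\in Q:w(x)>KW(Q)\}$. Then $|Z|\le C|Q|/K$, and so
$$\Phi_r*1_Z\le Cr^{-1}|Z|^{1/n}\le CK^{-1/n}.$$
Let $Q^*$ be the closed $(c_0+1)r$-neighbourhood of $Q$. Hölder's inequality and (1) give
$$\Phi_r*(w1_Z)\le CK^{-\theta}w1_{Q^*},\qquad\theta=\frac\gamma{n(1+\gamma)}.$$
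Use (8) on $Z$. On $Q'\setminus Z$ use Lemma 7 with parameter $K^{-2}$, and let $N$ be the corresponding integer. This gives
$$\int_{Q'}R_kw\le C(K^{-\theta}+K^{-1})\int_{Q^*}w\,d\mu+KN\,\Delta_N(Q)W(Q).$$
For fixed $k$ the sets $Q^*$ have bounded overlap. Sum over $Q\in\mathcal Q_k$, multiply by $b_k$, and sum over $k$. With (2), (9) and (10),
$$\sum_kb_k\int_\Omega R_kw\le C\big(K^{-\theta}+K^{-1}+(1+KN^2)\eta(\rho)\big)I.$$
Choose $K$ so large that $C(K^{-\theta}+K^{-1})\le\delta$. ∎

### 4.4. Conclusion of the proof

Let $f\in\dot W^{1,X}(\Omega)$. Take the supremum over $w\in\mathcal W$ in Proposition 8. With $\omega(\eta)=a^2\inf_\delta(\delta+C_\delta\eta)$, we get
$$\|E_\rho f-\kappa S_\rho f\|_Y\le\omega(\eta(\rho))\,\|\nabla f\|_X^p.\tag{11}$$
Minkowski's inequality in $Y$ gives
$$\|S_\rho f\|_Y\le\int_0^\infty\|L_t*|\nabla f|\|_X^p\,dm(t).\tag{12}$$
Convolution with $L_t$ is an average of the operators $A_u$ with $u\le t$. These are uniformly bounded on $X$, by (A) and Jensen's inequality. So the integrand in (12) is bounded. Under (C), its upper limit as $t\to0$ is at most $\|\nabla f\|_X^p$.

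For a diffuse approximate identity, (11) and (12) therefore give
$$\limsup_\nu\|G_\nu f\|_X^p\le\kappa\|\nabla f\|_X^p.$$
With Theorem 2(a), this proves (a).

If $X$ is translation invariant, the integrand in (12) is at most $\|\nabla f\|_X^p$ for every $t$. This proves (b).

For (c), let $f\in BV^X(\Omega)$ and $w\in\mathcal W$. By lower semicontinuity of $w$ and Fatou's lemma,
$$\int w\,d|Df|\le\liminf_{t\to0}\int A_tw\,d|Df|=\liminf_{t\to0}\int w\,A_t|Df|\,dx\le a\|Df\|_X.$$
So (11) holds with $\|Df\|_X$ on the right. Also $\|S_\rho f\|_X\le\|Df\|_X$. This gives the upper bound, and (6) gives the matching lower bound. ∎

## 5. Proof of Theorem 3

In this section $r$ is the Morrey exponent, and $X=M^\alpha_r$ unless stated otherwise. Let $E^B_\nu$ and $G_\nu^B$ be the functionals with $\Omega$ replaced by a ball $B$.

**Lemma 9.** *Let $\Theta>0$. Suppose that for every ball $B$ there are arbitrarily small $\nu$ and Lipschitz functions $g$, vanishing off $B$, with $\|G^B_\nu g\|_X\ge\Theta\|\nabla g\|_X>0$. Then some $f\in W^{1,X}(\Omega)$ has $\|\nabla f\|_X=1$ and $\limsup_\nu\|G_\nu f\|_X\ge\Theta$.*

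*Proof.* Choose disjoint balls $B(x_j,2a_j)$ inside a compact subset of $\Omega$. Choose $R_j\le a_j$ with $\sum_j(2R_j/a_j)^{n(1-r/\alpha)}\le1$. Apply the hypothesis to $B_j=B(x_j,R_j)$. This gives $\nu_j<1/j$ and $f_j$, which we normalize by $\|\nabla f_j\|_X=1$.

Since $\int|\nabla f_j|^r\le|B_j|^{1-r/\alpha}$, the series $f=\sum_jf_j$ converges in $W^{1,r}(\mathbb R^n)$. A ball $B$ that meets $B_j$ and some other $B_i$ has radius at least $a_j/2$. So if $B$ meets at least two of the $B_j$, then
$$|B|^{r/\alpha-1}\int_B|\nabla f|^r\le\sum_j(2R_j/a_j)^{n(1-r/\alpha)}\le1.$$
Hence $\|\nabla f\|_X=1$. Since $f$ has compact support, $|f|\le C(|\cdot|^{1-n}1_{B(0,C)})*|\nabla f|\in X$. Finally, $G_{\nu_j}f\ge G^{B_j}_{\nu_j}f_j$ on $B_j$. ∎

By translation invariance it suffices to check the hypothesis for $B=B(0,R)$. We will use
$$0\le|x+h|-|x|-h\cdot x/|x|\le|h|^2/(2|x|).\tag{13}$$

**Proof of (a).** Since the family is not diffuse, there are $\nu_j\to0$ and $t_j>0$ with $t_j^n\rho_{\nu_j}(t_j)$ bounded away from zero. By monotonicity, $m_{\nu_j}([t_j/2,t_j])\ge c_1>0$. In particular $t_j\to0$. Let $\tilde m_j$ be the image of $m_{\nu_j}$ under $t\mapsto t/t_j$. Along a subsequence, $\tilde m_j$ converges vaguely on $(0,\infty)$ to a finite measure $\tilde m$.

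Fix a small $\delta>0$. Choose $\tau<\delta/2$ and $T>4/\delta$ such that both intervals
$$[\delta\tau/2,\ \tau/\delta]\quad\text{and}\quad[\delta T/4,\ T/\delta]$$
have $\tilde m$-measure less than $\delta$. The same then holds for $\tilde m_j$ when $j$ is large. Define
$$v(x)=\min_{z\in T\mathbb Z^n}\big((1-\delta)z_1+|x-z|\big).$$
This function is 1-Lipschitz, $v(0)=0$, and $0\le v(x)-(1-\delta)x_1\le\sqrt nT$. For $z\in T\mathbb Z^n$ and $|x-z|\le\delta T/2$, the triangle inequality gives $v(x)=(1-\delta)z_1+|x-z|$.

Let $Z=\{x:\tau/2<\operatorname{dist}(x,T\mathbb Z^n)<\tau\}$. It is periodic, with density $\theta>0$. Put $\sigma_n=\sigma(\mathbb S^{n-1})$; then $\sigma_n>\kappa$ because $n\ge2$. For $x\in Z$, computing $H_t$ on $\mathbb R^n$, these properties and (13) give
$$H_tv(x)\ge\begin{cases}\kappa-C\delta,&t<\delta\tau/2\ \text{ or }\ t>T/\delta,\\ \sigma_n-C\delta,&\tau/\delta<t<\delta T/4,\end{cases}$$
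with $C=C(n,p)$. The second range contains $[1/2,1]$.

Let $\zeta(x)=(R-|x|)_+$ and $f_j=\max\big(-\zeta,\min(\zeta,t_jv(\cdot/t_j))\big)$. Then $f_j$ is 1-Lipschitz, vanishes off $B$, and equals $t_jv(\cdot/t_j)$ on $B(0,R/2)$. Also $m_{\nu_j}((R/4,\infty))\to0$. So for large $j$, on $t_jZ\cap B(0,R/4)$,
$$E^B_{\nu_j}f_j\ge\kappa+c_1(\sigma_n-\kappa)-C\delta=:\kappa'.$$
We fix $\delta$ so small that $\kappa'>\kappa$. For large $j$,
$$\|G^B_{\nu_j}f_j\|_X\ge(\kappa')^{1/p}(4^{-n}\theta/2)^{1/r}|B|^{1/\alpha},\qquad\|\nabla f_j\|_X\le|B|^{1/\alpha}.$$
The numbers $\kappa'$ and $\theta$ do not depend on $B$, $r$ or $\alpha$. For large $r$, Lemma 9 applies with some $\Theta>\kappa^{1/p}$.

**Proof of (b).** For the fractional kernels, $m_\nu((0,t))=t^{\nu p}$ when $t\le1$. Fix $\tau\in(0,1)$ and define $\ell=\ell_\nu\to0$ by $\ell^{\nu p}=1-\tau$. Put
$$I=\bigcup_{j\ge0}[2j\ell,(2j+1)\ell),\qquad u(y)=|I\cap[0,y]|,\qquad f_\nu(x)=u\big((R-|x|)_+\big).$$
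Then $|u(y)-y/2|\le\ell$, and $|\nabla f_\nu|=1_{Z_\nu}$ with $Z_\nu=\{x\in B:R-|x|\in I\}$.

As $\nu\to0$, $1_{Z_\nu}\to\frac121_B$ weakly-star in $L^\infty$. The functions $1_{B'\cap B}$, where $B'$ ranges over balls, are precompact in $L^1$. So $|B'\cap Z_\nu|\to\frac12|B'\cap B|$ uniformly in $B'$. A small ball $B'$ contributes at most $|B'|^{1/\alpha}$ to the Morrey norm. Hence
$$\|\nabla f_\nu\|_X\to2^{-1/r}|B|^{1/\alpha}.\tag{14}$$

Fix a small $\delta$, and let $\delta<|x|<R-\delta$ and $\ell<\delta^3$. By (13):

- $H_tf_\nu(x)\ge2^{-p}\kappa-C\delta$ for $\ell/\delta<t<\delta^2$. The $m_\nu$-measure of this range tends to $\tau$.
- If also $\operatorname{dist}(R-|x|,I^c)>\delta\ell$, then $H_tf_\nu(x)\ge\kappa-C\delta$ for $t<\delta\ell$. The $m_\nu$-measure of this range tends to $1-\tau$.

Letting $\nu\to0$ and then $\delta\to0$, we obtain
$$\liminf_\nu\int_{Z_\nu}(G_\nu^Bf_\nu)^r\ge\frac{|B|}2\big(\kappa(1-\tau)\big)^{r/p},\qquad\liminf_\nu\int_{B\setminus Z_\nu}(G_\nu^Bf_\nu)^r\ge\frac{|B|}2\,2^{-r}(\kappa\tau)^{r/p}.\tag{15}$$
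With (14), this gives
$$\liminf_\nu\frac{\|G^B_\nu f_\nu\|_X^r}{\|\nabla f_\nu\|_X^r}\ge\kappa^{r/p}\big((1-\tau)^{r/p}+2^{-r}\tau^{r/p}\big).$$
If $r<p$, the bracket exceeds $1$ for small $\tau$. Apply Lemma 9.

**Proof of (c).** Estimates (14) and (15) hold for all $p$ and $r$. Take $\tau=1/2$ and glue as in Lemma 9. This gives $f\in W^{1,X}(\Omega)$ with $\|\nabla f\|_X=1$ and
$$\limsup_\nu\|1_{\{\nabla f=0\}}G_\nu f\|_X>0.$$
Put $\|g\|_*=\|(1+K1_{\{\nabla f=0\}})g\|_X$. For $p\le r$ the Morrey norm satisfies (W), as shown in §6, and hence so does $\|\cdot\|_*$. We have $\|\nabla f\|_*=1$, while $\limsup_\nu\|G_\nu f\|_*>\kappa^{1/p}$ for large $K$.

**Proof of (d).** Take $x_0\in\Omega$ and $f(x)=|x-x_0|$. By Fatou's lemma, $E_\nu f$ is lower semicontinuous. So $\|E_\nu f\|_\infty\ge E_\nu f(x_0)\to\sigma_n>\kappa$. ∎

## 6. Applications

### Proof of Corollary 4

Let $p\le r$, so that $Y=M^\beta_u$ with $1\le u=r/p<\beta=\alpha/p$. We check (W). The norm $\|g\|_Y$ is the supremum of $\int|g|h$ over all $h\ge0$ that are supported in a ball $B$ and have $\|h\|_{u'}=|B|^{1/\beta-1/u}$.

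Fix $1<\gamma<\beta'$ and put $w=(Mh^\gamma)^{1/\gamma}\ge h$. By the Coifman–Rochberg theorem [13, Chapter 7], $Mw\le aw$ with $a$ independent of $h$. Moreover $\|w\|_{u'}\le C\|h\|_{u'}$, and $w\le C2^{-jn/\gamma}|B|^{1/\beta-1}$ off $2^jB$ for $j\ge1$. Therefore
$$\int|g|w\le C\sum_{j\ge0}2^{jn(1/\beta'-1/\gamma)}\|g\|_Y\le C\|g\|_Y.$$
This is (W). Part (b) of the corollary now follows from Theorems 1(a) and 3(a).

For part (a), use the fractional kernels with $\nu=1-s$. Then
$$(1-s)\int_\Omega\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}dy=\frac1pE_\nu f(x)+(1-s)\int_{\Omega\setminus B(x,1)}\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}dy.$$
For $s\ge1/2$, the last term is at most $C(1-s)(|f|^p+\phi*|f|^p)$ with a fixed $\phi\in L^1$. If $p\le r$, it tends to zero in $Y$, and Theorem 1(a) applies. If $p>r$, the identity fails by Theorem 3(b). ∎

### Weak Lebesgue spaces

For $p<r<\infty$, give $L^{r,\infty}$ the norm $\sup_E|E|^{1/r-1/p}\|g\|_{L^p(E)}$, where $0<|E|<\infty$. This norm is translation invariant, and (M) holds because $Y'=L^{(r/p)',1}$. So Theorem 1 applies.

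### Endpoint cases left open in [16, §6]

Let $p=1$, let $\Omega$ be uniform, and let $X$ satisfy (A) and have absolutely continuous norm. By Theorem 2, (BBM) holds for every approximate identity. Moreover, finiteness of the lower limit characterizes $\dot W^{1,X}(\Omega)$ if and only if $BV^X(\Omega)=\dot W^{1,X}(\Omega)$.

**Lorentz and Orlicz spaces.** This equality holds whenever the unit ball of $X$ is uniformly integrable on bounded sets, and in particular whenever $X'$ has absolutely continuous norm. Indeed, $A_t|Df|\to|Df|$ weakly as measures. So $Df$ is absolutely continuous by the Dunford–Pettis theorem, and $|\nabla f|\in X$ by Fatou's lemma. Thus the full conclusion of [16, Theorem 5.6] holds for $L^{r,1}$ with $1<r<\infty$. It also holds for the Orlicz space of any doubling Young function that is superlinear at infinity, such as $t\log(e+t)$.

**Mixed norms.** Let $X=L^{(r_1,\dots,r_n)}$ with all $r_j\in[1,\infty)$ and some $r_i=1$. Then (BBM) holds, but the characterization fails. Take $\chi\in C_c^\infty(\Omega)$ not identically zero on a hyperplane $\{x_i=c\}$, and let $f=\chi1_{\{x_i>c\}}$. A bounded slab $\{|x_i-c|<t\}$ has norm $O(t)$. Hence $f\in BV^X(\Omega)\setminus\dot W^{1,X}(\Omega)$.

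**Variable exponents.** Let $n\ge2$ and $X=L^{r(\cdot)}$, where $r\ge1$ is bounded and globally log-Hölder continuous. Then (A) holds [8, §4.6], and so does (BBM). *The characterization holds if and only if $Z=\{x\in\Omega:r(x)=1\}$ meets every Lipschitz hypersurface in an $\mathcal H^{n-1}$-null set.*

Suppose first that $Z$ has this property, and let $f\in BV^X(\Omega)$. Off $Z$, the uniform integrability argument applies locally, so $Df$ is absolutely continuous there. The coarea formula and the rectifiability of reduced boundaries [11, Chapter 5] give $|Df|(Z)=0$. Hence $f\in\dot W^{1,X}(\Omega)$.

Conversely, suppose that after a rotation $Z$ contains a compact set $K=\{(x',\gamma(x')):x'\in K'\}$, with $\gamma$ Lipschitz and $|K'|>0$. Take a Lipschitz function $\theta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $K$. Put
$$f(x)=\chi(x)\,\theta\Big(\frac{\operatorname{dist}(x',K')}{x_n-\gamma(x')}\Big)1_{\{x_n>\gamma(x')\}}.$$
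Write $\delta=\operatorname{dist}(x',K')$. The gradient of the middle factor is $O(1/\delta)$ and is supported where $\delta/2\le x_n-\gamma(x')\le\delta$. Hence $f\in BV$, it jumps across $K$, and $|\nabla f|\le C(1+\operatorname{dist}(\cdot,K)^{-1})$ off $K$.

Treating $t<\operatorname{dist}(x,K)/2$ and $t\ge\operatorname{dist}(x,K)/2$ separately gives
$$A_t|Df|(x)\le C\big(1+\operatorname{dist}(x,K)^{-n}\big).$$
Since $r=1$ on $K$, log-Hölder continuity gives $(A_t|Df|(x))^{r(x)-1}\le C$. So $\int(A_t|Df|)^{r(x)}dx\le C|Df|(\Omega)$ for all $t$. Thus $f\in BV^X(\Omega)\setminus\dot W^{1,X}(\Omega)$.
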